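\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\mes}{\operatorname{mes}}
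\newcommand{\Spec}{\operatorname{Spec}}

\title{Bethe--Sommerfeld conjecture in semiclassical settings:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of Ivrii's theorem that, for $d\ge2$
and under his assumptions on the energy surface $\{A^0=\tau\}$, the
spectrum of
\[
A_h=A^0(hD)+\varepsilon B(x,hD),\qquad \varepsilon=O(h^\vartheta),\quad\vartheta>0,
\]
with periodic $B$ has no gaps near $\tau$. The classification of
resonances is replaced by one application of Dirichlet's approximation
theorem.

The proof also gives the quantitative form of the theorem, with a better
exponent for $d\ge3$.
\end{abstract}

\section{Introduction}\label{sect-1}

\subsection{Preliminary remarks}\label{sect-1.1}

The starting point of this note is the paper \cite{Ivr} by V.~Ivrii, which
establishes a semiclassical version of the Bethe--Sommerfeld conjecture.
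The classical conjecture says that a periodic Schr\"odinger operator in
dimension $d\ge2$ has finitely many spectral gaps. It was proven for all
lattices and all smooth potentials by L.~Parnovski \cite{Par} (see also
O.~Veliev \cite{Vel}), and extended to pseudodifferential perturbations by
G.~Barbatis and L.~Parnovski \cite{BarPar} and by L.~Parnovski and
A.~Sobolev \cite{ParSob}.

The proofs in \cite{ParSob,Ivr} have three stages. A gauge transformation,
which goes back to A.~Sobolev \cite{Sob}, removes the non-resonant part of
the perturbation; its semiclassical form is in \cite{IvrIDS} and an
abstract one in \cite{LMPPS}. Then the momentum space is divided into a
hierarchy of resonant zones, indexed by lattice subspaces. Finally, the
quasimomentum is adjusted so that one non-resonant eigenvalue stays away
from the others.

We keep this plan, but dispense with the hierarchy. The idea which allows
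it belongs to P.~Lochak \cite{Loc}, who used simultaneous approximation
and convexity to bypass the geometry of resonances in Nekhoroshev's
theorem. We have not seen it applied to the present problem.\footnote{For
block decompositions of operators on tori based on Nekhoroshev's original
geometry, or on Bourgain's clusters, see \cite{BLM} and \cite{BerMas}
respectively.} No result of the papers just listed is used below. We rely
only on the Floquet decomposition, the min-max principle and Dirichlet's
theorem.

Let $\Gamma\subset\bR^d$ be a lattice of full rank, and let $\Gamma^*$
consist of all $\theta$ with $\langle\theta,\Gamma\rangle\subset2\pi\bZ$.
We consider in $L^2(\bR^d)$ the Weyl quantization
\begin{equation}\label{eq-A}
A_h=A^0(hD)+\varepsilon B(x,hD)
\end{equation}
of real symbols, where $B$ is $\Gamma$-periodic in $x$ and, for some $m>0$,
\begin{gather}
|\partial_\xi^\beta A^0(\xi)|+|\partial_x^\alpha\partial_\xi^\beta B(x,\xi)|
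\le c_{\alpha\beta}(1+|\xi|)^m\qquad\forall\alpha,\beta,\label{eq-symb}\\
A^0(\xi)\ge c_0|\xi|^m-C_0.\label{eq-ell}
\end{gather}
The symbol $B$ may depend on $h$ and $\varepsilon$, provided
\eqref{eq-symb} is uniform.

A periodic symbol
$F=\sum_{\theta\in\Gamma^*}F_\theta(\xi)e^{i\langle\theta,x\rangle}$ acts
on plane waves by
\[
F(x,hD)\,e^{i\langle\xi,x\rangle/h}
=\sum_{\theta}F_\theta(\xi+h\theta/2)\,e^{i\langle\xi+h\theta,x\rangle/h}.
\]
So for each $\zeta\in\bR^d$ it defines a matrix $F[\zeta]$ in
$\ell^2(\zeta+h\Gamma^*)$, with the entry $F_\theta(\xi+h\theta/2)$ in row
$\xi+h\theta$ and column $\xi$. The matrix is Hermitian if $F$ is real,
that is, if $F_{-\theta}=\overline{F_\theta}$.

For small $\varepsilon$ the matrix $A_h[hk]$ is the Floquet fibre of $A_h$
with \emph{quasimomentum} $k$. It is self-adjoint and bounded from below,
has a compact resolvent, and its form domain is
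$(1+|\xi|)^{-m/2}\ell^2$. Its eigenvalues
$\lambda_1(k)\le\lambda_2(k)\le\dots$ are continuous in $k$, and
$\Spec(A_h)$ is the union of their ranges (see, for example,
\cite[Section~2]{ParSob} or \cite{Kuc}).

\subsection{Main theorem (statement)}\label{sect-1.2}

Let $\Sigma_\tau=\{\xi\colon A^0(\xi)=\tau\}$. Two distinct points of
$\Sigma_\tau$ are called \emph{antipodal} if the gradients of $A^0$ at
them are parallel. The following is Theorem~1.1 of \cite{Ivr}.

\begin{theorem}\label{thm-main}
Let $d\ge2$, let $A_h$ satisfy \eqref{eq-A}--\eqref{eq-ell}, and let
$\varepsilon=O(h^\vartheta)$ with $\vartheta>0$. Assume
\emph{microhyperbolicity} and \emph{strong convexity} on the level $\tau$:
\begin{gather}
|A^0(\xi)-\tau|+|\nabla A^0(\xi)|\ge\epsilon_0\qquad\forall\xi,\label{eq-mh}\\
|\nabla^2A^0(\xi)[u,u]|\ge\epsilon_0|u|^2\qquad
\forall\xi\in\Sigma_\tau\quad\forall u\perp\nabla A^0(\xi).\label{eq-conv}
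\end{gather}
Assume also that there is a point $\bar\xi\in\Sigma_\tau$ with the
following property. For every $\eta$ antipodal to $\bar\xi$, write
$\Sigma_\tau-\bar\xi$ and $\Sigma_\tau-\eta$ near $0$ as graphs of
functions $f$ and $\tilde f$ over the same coordinate hyperplane.
Then\footnote{If $\nabla A^0(\eta)=\nu\nabla A^0(\bar\xi)$, this says that
the forms $\nabla^2A^0(\eta)$ and $\nu\nabla^2A^0(\bar\xi)$ differ on the
common tangent plane. So the condition does not depend on the choice of
linear coordinates.}
\begin{equation}\label{eq-anti}
\nabla^2f(0)\ne\nabla^2\tilde f(0).
\end{equation}

Then there are $\epsilon,h_0>0$ such that
$\Spec(A_h)\supset[\tau-\epsilon,\tau+\epsilon]$ for all $0<h\le h_0$.
\end{theorem}

\subsection{Idea of the proof and the plan of the paper}\label{sect-1.3}

As in \cite{Ivr}, we look for a band which crosses a given level while all
other bands keep away from it. Put $l_h=|\log h|$ if $d=2$ and $l_h=1$ if
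$d\ge3$. Let $\B(k,r)$ denote the closed ball with centre $k$ and
radius~$r$.

\begin{theorem}\label{thm-quant}
Under the assumptions of Theorem~\ref{thm-main}, for every $L>0$ there are
$\epsilon,h_0>0$ with the following property. If $0<h\le h_0$,
$|\tau'-\tau|\le\epsilon$ and
\begin{equation}\label{eq-ups}
h^L\le\upsilon\le\epsilon\,h^{2d-3}/l_h,
\end{equation}
then there are $n$ and $k^*$ such that
\begin{enumerate}
\item[\textup{(i)}] $\lambda_n(k^*)=\tau'$, and $\lambda_n$ takes on
$\B(k^*,\upsilon)$ all values in
$[\tau'-\epsilon\upsilon h,\tau'+\epsilon\upsilon h]$;
\item[\textup{(ii)}] $|\lambda_j(k)-\tau'|\ge\upsilon h$ for all $j\ne n$
and $k\in\B(k^*,\upsilon)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm-main} follows by taking $L=2d$.

\begin{remark}\label{rem-compare}
Theorem~1.3 of \cite{Ivr} is this statement\footnote{The constant factor
in (i) is not displayed in \cite{Ivr}. It is needed even for $B=0$, since
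the slope $h|\nabla A^0|$ of a band may be smaller than $h$.} for one
value of $\upsilon$. That value is at least a fixed power of $h$. It is at
most $\epsilon h|\log h|^{-1}$ for $d=2$ and at most
$\epsilon h^{(d-1)^2}$ for $d\ge3$. Since $(d-1)^2-(2d-3)=(d-2)^2$, it lies
in the range \eqref{eq-ups}.
\end{remark}

The proof has three steps.

First, the signs of the numbers $\lambda_n-\tau$ are preserved by any
congruence $A_h-\tau\mapsto W^*(A_h-\tau)W$, so the gauge transformation
need not be unitary. With this freedom one homological equation removes
both the non-resonant entries and those far from $\Sigma_\tau$
(Subsection~\ref{sect-2.1}).

Second, the remaining matrix splits into the connected components of its
graph, and these are small. Indeed, near a given point the normal to
$\Sigma_\tau$ is almost parallel to an integer vector $y$. This forces
every edge to be exactly orthogonal to $y$, and an almost tangent
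hyperplane meets a strongly convex surface in a small set
(Subsection~\ref{sect-2.2}).

Third, we move the quasimomentum over the hypersurface on which one
non-resonant eigenvalue equals $\tau$. Every other block is then monotone
in some direction, or else is a scalar which is either strictly convex or
concave in some direction, or stays away from zero. So a random point of
the hypersurface does the job (Section~\ref{sect-3}). The motion and the
use of monotonicity are as in \cite{Ivr}, but one union bound replaces the
$d-1$ successive choices made there.

Section~\ref{sect-4} contains some comments.

\section{Reduction of the operator}\label{sect-2}

After a linear change of variables $\Gamma^*=\bZ^d$. Conditions
\eqref{eq-mh} and \eqref{eq-conv} hold, with a smaller $\epsilon_0$, on
all levels $\tau'$ close to $\tau$. We work on such a level and drop the
prime, except at the beginning of Subsection~\ref{sect-3.1}. Throughout,
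$h$ is small, and the positive constants $C,c$ do not depend on $h$,
$\varepsilon$, $\upsilon$, the quasimomentum or the level.

We may assume that $\vartheta\le1$. We use three powers of $h$:
\begin{equation}\label{eq-scales}
\rho=h^{\vartheta/3},\qquad\mu=\rho^{1/(2d+3)},\qquad\omega=\mu^{-1/(d+2)}.
\end{equation}
Thus $\varepsilon\le C\rho^3$, $h\omega\le\rho$ and
$\mu\omega=\omega^{-d-1}\to0$.

\subsection{Reduction}\label{sect-2.1}

Let $\cS$ be the class of $h$-dependent periodic symbols $F$ such that
\[
|\partial^\alpha F_\theta(\xi)|\le C_{\alpha N}\,\rho^{-|\alpha|}(1+|\theta|)^{-N}
\qquad\forall\alpha,N.
\]
For such symbols $\|F[\zeta]\|\le\sum_\theta\sup|F_\theta|\le C$. We write
$FG$ for the symbol of the product of matrices:
\[
(FG)_\theta(\xi)=\sum_{\phi+\psi=\theta}F_\phi(\xi+h\psi/2)\,G_\psi(\xi-h\phi/2).
\]
The symbol $GF$ is given by the same sum with $-h$ in place of $h$. Hence,
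by the mean value theorem,
\begin{equation}\label{eq-calc}
F,G\in\cS\implies FG\in\cS,\quad h^{-1}[F,G]\in\rho^{-1}\cS.
\end{equation}

Fix a smooth function $w(\xi)$, $0<w\le1$, equal to $1$ on a ball
containing $\{A^0\le\tau+1\}$ and to $|\xi|^{-m/2}$ for large $|\xi|$. Put
\[
a=w^2(A^0-\tau).
\]
This function is bounded with all its derivatives. It equals $A^0-\tau$ on
the ball, and $a\ge c$ outside of it. Further, let
\[
p_\theta(\xi)=a(\xi+h\theta/2)+a(\xi-h\theta/2),\qquad
q_\theta(\xi)=\frac{a(\xi+h\theta/2)-a(\xi-h\theta/2)}{h}.
\]
Call a symbol $R$ \emph{resonant} if
\begin{equation}\label{eq-res}
R_\theta(\xi)\ne0\implies|p_\theta(\xi)|\le\rho\ \text{ and }\ |q_\theta(\xi)|\le\rho.
\end{equation}

\begin{proposition}\label{prop-gauge}
For every $M$ there is a real resonant symbol $R\in\rho^3\cS$, with
$R_\theta=0$ for $|\theta|>\omega$, such that $\cA=a+R$ has the following
property. For each $\zeta$ there is a linear bijection $W$ of $\ell^2$
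onto the form domain of $A_h[\zeta]$ such that $\|Wu\|\le2\|u\|$ and
\begin{equation}\label{eq-gauge}
\bigl|((A_h[\zeta]-\tau)Wu,Wu)-(\cA[\zeta]u,u)\bigr|\le Ch^M\|u\|^2.
\end{equation}
\end{proposition}

\begin{proof}
Multiplication by $w$ maps $\ell^2$ onto the form domain, and
$w(A_h-\tau)w=a+\varepsilon wBw$. Here $wBw\in\cS$, because
\eqref{eq-symb} gives
$|\partial^\alpha B_\theta|\le C_{\alpha N}(1+|\xi|)^m(1+|\theta|)^{-N}$,
while the derivatives of $w(\xi\pm h\theta/2)$ are
$O\bigl((1+|\xi|)^{-m/2}(1+|\theta|)^{m/2}\bigr)$. So we start, with $R=0$
and $j=3$, from a symbol of the form
\begin{equation}\label{eq-step}
T=a+R+E,\qquad R\in\rho^3\cS\text{ real and resonant},\quad E\in\rho^j\cS\text{ real}.
\end{equation}
Fix $N\ge3$ with $\rho^N\le h^M$. We show how to raise $j\ge3$ by one, at
the cost of an error of norm $O(\rho^N)$.

Let $\chi$ be a smooth real function equal to $1$ on $[0,\frac12]$ and to
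$0$ on $[1,\infty)$, and let
$\chi_\theta=\chi\bigl((p_\theta^2+q_\theta^2)/\rho^2\bigr)$. Define
\[
E^\flat_\theta=\chi_\theta E_\theta,\qquad
X_\theta=-\frac{(1-\chi_\theta)p_\theta}{p_\theta^2+q_\theta^2}E_\theta,\qquad
Y_\theta=\frac{i(1-\chi_\theta)q_\theta}{p_\theta^2+q_\theta^2}E_\theta.
\]
These symbols are real, since $p_\theta$ is even in $\theta$ and
$q_\theta$ is odd. Also, $E^\flat$ is resonant. The factors in front of
$E_\theta$ have the form $\Phi(p_\theta/\rho,q_\theta/\rho)$ for $E^\flat$
and $\rho^{-1}\Phi(p_\theta/\rho,q_\theta/\rho)$ for $X$ and $Y$, where
$\Phi$ is bounded with all its derivatives. All derivatives of $p_\theta$
and $q_\theta$ are $O(1+|\theta|)$. Therefore $E^\flat\in\rho^j\cS$ and
$X,Y\in\rho^{j-1}\cS$.

Put $P=X+ih^{-1}Y$ and
\[
\cL F=P^*F+FP=XF+FX+ih^{-1}[F,Y].
\]
The map $\cL$ preserves reality, and $\cL\cS\subset\rho^{j-2}\cS$ by
\eqref{eq-calc}. Moreover,
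$(\cL a)_\theta=p_\theta X_\theta+iq_\theta Y_\theta$, which means that
\[
\cL a=E^\flat-E.
\]
It follows that $\cL(R+E)\in\rho^{j+1}\cS$ and
$\cL^nT\in\rho^{j+n-1}\cS$ for $n\ge1$.

The norm of $P$ may be large, but its Hermitian part $X$ is small. From
$\frac{d}{dt}\|e^{tP}u\|^2=2(Xe^{tP}u,e^{tP}u)$ we get
$\|e^{tP}\|\le e^{C\rho^2}$ for $0\le t\le1$. The $n$-th derivative of
$e^{tP^*}Te^{tP}$ is $e^{tP^*}(\cL^nT)e^{tP}$, so Taylor's formula gives,
in the operator norm,
\[
e^{P^*}Te^{P}=a+(R+E^\flat)
+\Bigl(\cL(R+E)+\sum_{2\le n<N}\frac{\cL^nT}{n!}\Bigr)+O(\rho^N).
\]
Apart from the error, this is \eqref{eq-step} with $j+1$ in place of $j$.

Repeat the step until $j=N$, and let $W$ be the product of $w$ and the
successive factors $e^P$. Finally, discard $E$ and the coefficients
$R_\theta$ with $|\theta|>\omega$. The discarded terms have norm $O(h^M)$,
because $\omega$ is a negative power of~$h$.
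\end{proof}

\begin{corollary}\label{cor-minmax}
Let $\delta\ge h^{M-1}$.
\begin{enumerate}
\item[\textup{(i)}] If the form of $\cA[hk]$ is at most $-\delta\|u\|^2$
on a subspace of dimension $n$, then $\lambda_n(k)\le\tau-\delta/8$.
\item[\textup{(ii)}] If it is at least $\delta\|u\|^2$ on a subspace of
codimension $n-1$, then $\lambda_n(k)\ge\tau+\delta/8$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (i), for $u$ in the subspace,
\[
((A_h[hk]-\tau)Wu,Wu)\le-\tfrac{\delta}{2}\|u\|^2\le-\tfrac{\delta}{8}\|Wu\|^2.
\]
In case (ii) the signs and the inequalities are reversed. Since $W$ is a
bijection onto the form domain, the min-max principle applies.
\end{proof}

\subsection{Structure of the operator \texorpdfstring{$\cA$}{A}}\label{sect-2.2}

Let $\xi^*$ be a point, to be chosen in Subsection~\ref{sect-3.1}, and let
$\fL=\xi^*+h\bZ^d$. For $|z|\le\rho$ we regard $\cA(z):=\cA[\xi^*+z]$ as a
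matrix indexed by $\fL$. Two distinct points of $\fL$ are \emph{linked} if
the corresponding entry of $\cA(z)$ is non-zero for some $|z|\le\rho$. The
connected components of this graph are called \emph{clusters}. By
definition, $\cA(z)$ is the direct sum of its restrictions $\cA_\fX(z)$ to
the clusters $\fX$, and the clusters do not depend on $z$.

Let $\Omega=\{\xi\colon|a(\xi)|\le(2+\sup|\nabla a|)\rho\}$. By
\eqref{eq-res}, a non-zero entry of $R$ can join only points at which
$|a|\le\rho$. Hence each $\xi\in\fL\setminus\Omega$ is a cluster by
itself, and its block is the number $a(\xi+z)$, of modulus at least
$2\rho$. Further,
\begin{equation}\label{eq-link}
\xi\text{ and }\xi+h\theta\text{ are linked}\implies
|\theta|\le\omega,\quad|\langle\nabla a(\xi),\theta\rangle|\le C\rho\omega.
\end{equation}
Indeed, $q_\theta(\xi+z+h\theta/2)$ is the value of
$\langle\nabla a,\theta\rangle$ at a point whose distance from $\xi$ is at
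most $|z|+h\omega\le2\rho$.

\begin{proposition}\label{prop-cluster}
Every cluster has diameter at most $C\mu$.
\end{proposition}

\begin{proof}
Let $\xi\in\fL\cap\Omega$ and $v=\nabla a(\xi)$. By Dirichlet's theorem
(the pigeonhole principle for the multiples of $v$ in $\bR^d/\bZ^d$),
there are an integer $t$ and a vector $y\in\bZ^d$ such that
\[
1\le t\le C\mu^{-d},\qquad|tv-y|\le\mu.
\]
Put $K_0=16/\epsilon_0$ and $r=K_0\mu/t$. Then $c\mu^{d+1}\le r\le C\mu$,
so by \eqref{eq-scales}
\begin{equation}\label{eq-r}
h\omega\le\rho\le C\mu r^2\le r.
\end{equation}
We claim that the cluster of $\xi$ lies in $\B(\xi,r)$.

If it does not, take a chain of links which starts at $\xi$, and stop it
at its first point $\xi+u$ outside of the ball. Then $\xi+u\in\Omega$ and
$r<|u|\le2r$. Each step $h\theta$ of the chain starts in the ball, so
\eqref{eq-link} gives $|\langle v,\theta\rangle|\le Cr\omega$. Hence
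\[
|\langle y,\theta\rangle|\le\mu\omega+Ctr\omega\le C\mu\omega<1.
\]
But $\langle y,\theta\rangle$ is an integer, so it is $0$. Summing over
the steps we get $\langle y,u\rangle=0$, and therefore
\[
|\langle v,u\rangle|\le\frac{\mu|u|}{t}=\frac{r|u|}{K_0}\le\frac{\epsilon_0}{16}|u|^2.
\]
In particular, the angle between $u$ and $v^\perp$ is $O(\mu)$. Since
$\xi$ is within $O(\rho)$ of $\Sigma_\tau$, condition \eqref{eq-conv}
implies that $|\nabla^2a(\xi)[u,u]|\ge\epsilon_0|u|^2/2$. By Taylor's
formula,
\[
C\rho\ge|a(\xi+u)-a(\xi)|
\ge\Bigl(\frac{\epsilon_0}{4}-\frac{\epsilon_0}{16}-C|u|\Bigr)|u|^2
\ge\frac{\epsilon_0}{8}r^2.
\]
This contradicts \eqref{eq-r}.
\end{proof}

\section{Proof of Theorem~\ref{thm-quant}}\label{sect-3}

We apply Proposition~\ref{prop-gauge} with $M=L+3$.

\subsection{Choosing \texorpdfstring{$\xi^*$}{the base point}}\label{sect-3.1}

Number the coordinates so that $\partial_dA^0(\bar\xi)\ne0$, and write
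$u=(u',u_d)$ for vectors of $\bR^d$. For $g\in\bR^{d-1}$ put
$v_i=e_i+g_ie_d$, where $e_1,\dots,e_d$ is the standard basis, and
\[
\Psi(\xi)=\bigl(A^0(\xi)-\tau',\ \langle\nabla A^0(\xi),v_1\rangle,\ \dots,\
\langle\nabla A^0(\xi),v_{d-1}\rangle\bigr).
\]
The zeros of $\Psi$ are the points of $\Sigma_{\tau'}$ with the tangent
plane $u_d=\langle g,u'\rangle$. They lie in a fixed compact set. They are
non-degenerate: a vector $u$ in the kernel of $d\Psi$ is tangent and
satisfies $\nabla^2A^0[u,u]=0$, so $u=0$ by \eqref{eq-conv}.

For $\tau'=\tau$ and a suitable $g=\bar g$ the zeros are $\bar\xi$ and its
antipodal points. By compactness and the implicit function theorem, for
$(\tau',g)$ close to $(\tau,\bar g)$ the zeros form a finite set
\[
\fZ=\{\xi^*_0,\dots,\xi^*_J\},
\]
which depends continuously on $(\tau',g)$, with $\xi^*_0$ close to
$\bar\xi$. Condition \eqref{eq-anti} persists for $\xi^*_0$. Moreover,
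uniformly in $(\tau',g)$,
\begin{equation}\label{eq-Psi}
|\Psi(\xi)|\ge c\Delta(\xi)\quad\text{on bounded sets},\qquad
\text{where }\Delta(\xi):=\dist(\xi,\fZ).
\end{equation}

Fix once and for all a vector $g$ close to $\bar g$ such that, for some
$\gamma>0$,
\begin{equation}\label{eq-dio}
|\theta_d-\langle g,\theta'\rangle|\ge\gamma|\theta|^{-d}\qquad
\forall\theta\in\bZ^d\setminus0.
\end{equation}
Such vectors exist. In a fixed ball and for $\gamma\le1$, those violating
\eqref{eq-dio} for a given $\theta$ form a set of measure at most
$C\gamma|\theta|^{-d-1}$, and the sum over $\theta$ is $O(\gamma)$. We now
put $\xi^*=\xi^*_0$ and drop the prime on $\tau$ again.

Since $\nabla a(\xi^*_j)$ is a non-zero multiple of $(-g,1)$, we have
$|\langle\nabla a(\xi^*_j),\theta\rangle|\ge c\omega^{-d}$ for
$0<|\theta|\le\omega$. If a point $\xi\in\fL$ is linked to some other
point, then \eqref{eq-link} gives
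$c\omega^{-d}\le C\omega(\rho+\Delta(\xi))$, and so
$\Delta(\xi)\ge c\omega^{-d-1}=c\mu\omega$. Combining this with
Proposition~\ref{prop-cluster}, we obtain
\begin{gather}
\diam\fX\le C\Delta(\xi)/\omega\qquad
\text{for every cluster $\fX$ and every }\xi\in\fX,\label{eq-diam}\\
\text{every $\xi\in\fL$ with $\Delta(\xi)=O(\rho)$ is a cluster by itself.}\label{eq-single}
\end{gather}
The block of a one-point cluster $\{\xi\}$ is $\tilde a(\xi+z)$, where
$\tilde a=a+R_0$. In particular,
\[
\cA(z)=\tilde a(\xi^*+z)\oplus\cA'(z),
\]
where $\cA'$ is the sum of the blocks over all clusters other than
$\{\xi^*\}$.

We have $\partial^\alpha R_0=O(\rho^{3-|\alpha|})$. So by the implicit
function theorem the zero set of $u\mapsto\tilde a(\xi^*_j+u)$ is, near
$0$, a graph $u_d=f_j(u')$. For $|u|,|s|=O(\rho)$ it satisfies
\begin{gather}
|\tilde a(\xi^*_j+u)|\asymp|u_d-f_j(u')|,\label{eq-graph}\\
f_j(s)=\langle g,s\rangle+O(\rho^2),\quad\nabla f_j(s)=g+O(\rho),\quad
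\nabla^2f_j(s)=Q_j+O(\rho).\label{eq-f}
\end{gather}
Here $Q_j$ is the Hessian at $0$ of the function whose graph is
$\Sigma_\tau-\xi^*_j$. By \eqref{eq-conv} the form $Q_0$ is definite, and
by \eqref{eq-anti} $\|Q_j-Q_0\|\ge c$ for $j\ge1$.

Put
\[
z(s)=(s,f_0(s)),\qquad s\in\cD=\{s\in\bR^{d-1}\colon|s|\le\epsilon_1\rho\},
\]
with a constant $\epsilon_1$ so small that $|z(s)|\le\rho/2$. Then
$\tilde a(\xi^*+z(s))=0$ on $\cD$.

\subsection{The other eigenvalues}\label{sect-3.2}

We need an elementary sublevel estimate of van der Corput type.

\begin{lemma}\label{lem-sub}
Let $G$ be a real function on a compact interval $I$, and let $\beta>0$.
\begin{enumerate}
\item[\textup{(i)}] If $|G(t_1)-G(t_2)|\ge\beta|t_1-t_2|$ on $I$, then
$\mes\{|G|\le\delta\}\le2\delta/\beta$.
\item[\textup{(ii)}] If $G\in C^2$, $|G''|\ge\beta$ and $\delta\le h/4$, then
\[
\mes\{\dist(G,h\bZ)\le\delta\}\le4(\delta/\beta)^{1/2}+4\delta|I|/h.
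\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) the set has diameter at most $2\delta/\beta$. In (ii), split $I$
into at most two parts on which $G$ is monotone. On each part we may
assume, after changing the signs of $G$ and $t$, that $G'\ge0$ and
$G''\ge\beta$. There the set is a union of intervals, and on each of them
$G$ grows by at most $2\delta$. The first interval has length at most
$2(\delta/\beta)^{1/2}$. Each of the others is preceded by a gap on which
$G$ grows more slowly, and by at least $h/2$. So its length is at most
$4\delta/h$ times the length of this gap.
\end{proof}

\begin{proposition}\label{prop-sep}
There is $\epsilon_2>0$ such that for $0<\delta\le\epsilon_2h^{2d-2}/l_h$
one can find $s\in\cD$ for which $\cA'(z(s))$ has no spectrum in
$[-\delta,\delta]$.
\end{proposition}

\begin{proof}
Call $s$ \emph{bad} for a cluster $\fX\ne\{\xi^*\}$ if $\cA_\fX(z(s))$ has
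an eigenvalue in $[-\delta,\delta]$. Only the finitely many clusters in
$\Omega$ can have bad points. Choose $s\in\cD$ uniformly at random. If a
set meets all lines of some direction in measure at most $b$, then its
probability is at most $Cb/\rho$. Let $K$ be a large constant, chosen in
Case~1. By \eqref{eq-single}, the following three cases cover all
clusters.

\medskip\noindent
\emph{Case 1: clusters $\fX\subset\Omega$ on which $\Delta\ge K\rho$.}
Let $\xi$ be a point of $\fX$ at which $\Delta$ is largest. By
\eqref{eq-Psi} there is $i\le d-1$ with
$|\langle\nabla a(\xi),v_i\rangle|\ge c\Delta(\xi)-C\rho$. Since
$\partial_{s_i}z=v_i+O(\rho)$ and $\nabla R\in\rho^2\cS$, it follows from
\eqref{eq-diam} that
\[
\partial_{s_i}\cA_\fX(z(s))=\langle\nabla a(\xi),v_i\rangle\,\mathrm{Id}
+O\bigl(\rho+\Delta(\xi)/\omega\bigr)
\]
in the operator norm, with constants independent of $K$. Fix $K$ large.
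Then this derivative, taken with a suitable fixed sign, is at least
$c\Delta(\xi)\,\mathrm{Id}$ on $\cD$. So each of the $\#\fX$ ordered
eigenvalues of $\cA_\fX$ is monotone in $s_i$, with a rate at least
$c\Delta(\xi)$. By Lemma~\ref{lem-sub}(i), the probability that $s$ is bad
for $\fX$ is at most
\[
\frac{C\delta\,\#\fX}{\rho\,\Delta(\xi)}
\le\frac{C\delta}{\rho}\sum_{\eta\in\fX}\frac1{\Delta(\eta)}.
\]
For $r\ge\rho$ the set $\fL\cap\Omega\cap\{\Delta\le r\}$ has at most
$Ch^{-d}\rho r^{d-1}$ points. Indeed, the cubes of side $h$ centred at
them lie in $\{|a|\le C\rho,\ \Delta\le Cr\}$, and this set has volume at
most $C\rho r^{d-1}$ by \eqref{eq-mh}. Summing over dyadic
$r\in[\rho,C]$, we see that the total probability in Case~1 is at most
\[
C\delta h^{-d}\sum_rr^{d-2}\le C\delta h^{-d}l_h.
\]

\medskip
Each remaining cluster is a single point $\xi^*_j+u$ with $|u|<K\rho$. By
\eqref{eq-graph}, if $s$ is bad for it, then
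\begin{equation}\label{eq-G}
|u_d+G(s)|\le C\delta,\qquad G(s):=f_0(s)-f_j(s+u').
\end{equation}
Note that $C\delta\le h/4$, because $\delta\le\epsilon_2h^2$.

\medskip\noindent
\emph{Case 2: points close to $\xi^*$.} Here $j=0$ and
$u\in h\bZ^d\setminus0$. If $u'=0$, then $G=0$ and $|u_d|\ge h$, so
\eqref{eq-G} is impossible. Otherwise, by \eqref{eq-f} and the
definiteness of $Q_0$, the derivative of $G$ in the direction of $u'$ has
modulus at least $c|u'|$. By Lemma~\ref{lem-sub}(i), the probability of
\eqref{eq-G} is at most $C\delta/(\rho|u'|)$. For each $u'=h\theta'$ there
are $O(\rho/h)$ values of $u_d$. So the total is at most
\[
C\delta h^{-2}\sum_{0<|\theta'|\le1/h}|\theta'|^{-1}\le C\delta h^{-d}l_h.
\]

\medskip\noindent
\emph{Case 3: points close to an antipodal point.} Here $j\ge1$ and
$\nabla^2G=Q_0-Q_j+O(\rho)$. Hence the second derivative of $G$ in some
fixed direction has modulus at least $c$. For a given $u'$ the values of
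$u_d$ lie in one translate of $h\bZ$. By Lemma~\ref{lem-sub}(ii), the
probability that \eqref{eq-G} holds for at least one of them is at most
$C(\delta^{1/2}/\rho+\delta/h)$. There are $O((\rho/h)^{d-1})$ values of
$u'$. So the total is at most $C(\delta^{1/2}h^{1-d}+\delta h^{-d})$.

\medskip
Altogether, since $2d-2\ge d$, the probability that $s$ is bad for some
cluster is at most
\begin{equation}\label{eq-total}
C\bigl(\delta h^{-d}l_h+\delta^{1/2}h^{1-d}\bigr)
\le C\bigl(\epsilon_2+\epsilon_2^{1/2}\bigr).
\end{equation}
This is less than $1$ for small $\epsilon_2$.
\end{proof}

\subsection{End of the proof}\label{sect-3.3}

In this subsection balls and lengths refer to the original Euclidean norm,
so that the change of variables made in Section~\ref{sect-2} affects only
the constants. Let $\upsilon$ satisfy \eqref{eq-ups}, and put
$\delta=C_1\upsilon h$ with a large constant $C_1\ge16$. If
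$\epsilon\le\epsilon_2/C_1$, then Proposition~\ref{prop-sep} provides
$z^*=z(s)$ such that
\[
\tilde a(\xi^*+z^*)=0,\qquad\Spec(\cA'(z^*))\cap[-\delta,\delta]=\emptyset.
\]
Let $\cH_-$ and $\cH_+$ be the negative and the positive spectral
subspaces of $\cA'(z^*)$. Since $a\ge c$ at infinity, $\cH_-$ has a finite
dimension, which we denote by $n-1$. Then $\cH_+$ has codimension $n$ in
$\ell^2(\fL)$.

We have $\|\nabla_z\cA'(z)\|\le C$. So, if $C_1$ is large enough, then for
$|z-z^*|\le2\upsilon h$ the form of $\cA'(z)$ is at most
$-\frac\delta2\|u\|^2$ on $\cH_-$ and at least $\frac\delta2\|u\|^2$ on
$\cH_+$. For the corresponding quasimomenta $k=(\xi^*+z)/h$,
Corollary~\ref{cor-minmax} gives
\begin{equation}\label{eq-isol}
\lambda_{n-1}(k)\le\tau-\upsilon h,\qquad\lambda_{n+1}(k)\ge\tau+\upsilon h
\end{equation}
(the first inequality is omitted if $n=1$).

Since $|\partial_d\tilde a|\ge c$ near $\xi^*$, there are points $z_\pm$
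with $|z_\pm-z^*|=\upsilon h/2$ and
$\pm\tilde a(\xi^*+z_\pm)\ge c\upsilon h$. Add the basis vector indexed by
$\xi^*$ to $\cH_-$ at the point $z_-$, and to $\cH_+$ at the point $z_+$.
Applying Corollary~\ref{cor-minmax} to these larger subspaces, we get
\[
\lambda_n(k_-)\le\tau-c\upsilon h,\qquad\lambda_n(k_+)\ge\tau+c\upsilon h,
\qquad k_\pm=(\xi^*+z_\pm)/h.
\]
By continuity, $\lambda_n(k^*)=\tau$ at some point $k^*$ of the segment
$[k_-,k_+]$. The ball $\B(k^*,\upsilon)$ contains this segment, and
\eqref{eq-isol} holds throughout the ball. This proves
Theorem~\ref{thm-quant}, and with it Theorem~\ref{thm-main}.\qed

\section{Discussion}\label{sect-4}

\subsection{The size of \texorpdfstring{$\upsilon$}{the radius}}\label{sect-4.1}

For Theorem~\ref{thm-main} alone it is enough to have
Proposition~\ref{prop-sep} with $\delta$ equal to some power of $h$. The
summations in its proof, and the progression $h\bZ$ in
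Lemma~\ref{lem-sub}(ii), can then be omitted: there are $O(h^{-d})$
eigenvalues to avoid, and each of them is bad with probability
$O(\delta^{1/2}h^{-2})$.

The finer count is what gives \eqref{eq-ups}. It also removes the
dependence of $\upsilon$ on $\varepsilon$, present in Theorems~1.3 and~4.1
of \cite{Ivr}, because resonant and non-resonant clusters are treated
alike in Case~1.

\subsection{Antipodal points}\label{sect-4.2}

Condition \eqref{eq-anti} enters only in Case~3, which produces the second
term of \eqref{eq-total}. The first term alone would allow
$\upsilon=\epsilon h^{d-1}/l_h$. Up to the logarithm, $\upsilon h$ would
then be of the order $h^d$ of the mean spacing between the eigenvalues of
a fibre. For $d=2$ this is what we have proven. For $d\ge3$ we do not know
whether $h^{2d-3}$ in \eqref{eq-ups} can be replaced by $h^{d-1}$.

\begin{thebibliography}{99}

\bibitem{BLM}
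D.~Bambusi, B.~Langella, R.~Montalto,
\emph{Spectral asymptotics of all the eigenvalues of Schr\"odinger
operators on flat tori}, arXiv:2007.07865.

\bibitem{BarPar}
G.~Barbatis, L.~Parnovski,
\emph{Bethe--Sommerfeld conjecture for pseudodifferential perturbation},
Comm. Partial Differential Equations \textbf{34} (2009), 383--418.

\bibitem{BerMas}
M.~Berti, A.~Maspero,
\emph{Long time dynamics of Schr\"odinger and wave equations on flat tori},
arXiv:1811.06714.

\bibitem{IvrIDS}
V.~Ivrii,
\emph{Complete semiclassical spectral asymptotics for periodic and almost
periodic perturbations of constant operators}, arXiv:1808.01619.

\bibitem{Ivr}
V.~Ivrii,
\emph{Bethe--Sommerfeld conjecture in semiclassical settings},
arXiv:1902.00335.

\bibitem{Kuc}
P.~Kuchment,
\emph{An overview of periodic elliptic operators},
Bull. Amer. Math. Soc. \textbf{53} (2016), 343--414.

\bibitem{LMPPS}
J.~Lagac\'e, S.~Morozov, L.~Parnovski, B.~Pfirsch, R.~Shterenberg,
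\emph{The almost periodic gauge transform: an abstract scheme with
applications to Dirac operators}, arXiv:2106.01888.

\bibitem{Loc}
P.~Lochak,
\emph{Canonical perturbation theory via simultaneous approximation},
Russian Math. Surveys \textbf{47}:6 (1992), 57--133.

\bibitem{Par}
L.~Parnovski,
\emph{Bethe--Sommerfeld conjecture},
Ann. Henri Poincar\'e \textbf{9} (2008), 457--508.

\bibitem{ParSob}
L.~Parnovski, A.~V.~Sobolev,
\emph{Bethe--Sommerfeld conjecture for periodic operators with strong
perturbations}, Invent. Math. \textbf{181} (2010), 467--540.

\bibitem{Sob}
A.~V.~Sobolev,
\emph{Integrated density of states for the periodic Schr\"odinger operator
in dimension two}, Ann. Henri Poincar\'e \textbf{6} (2005), 31--84.

\bibitem{Vel}
O.~A.~Veliev,
\emph{Perturbation theory for the periodic multidimensional Schr\"odinger
operator and the Bethe--Sommerfeld conjecture},
Int. J. Contemp. Math. Sci. \textbf{2} (2007), 19--87.

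\end{thebibliography}

\end{document}
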